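\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable super-entropic black holes in gravity's rainbow and sharp bounds on the isoperimetric ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Super-entropic black holes are conjectured to be thermodynamically unstable, and this conjecture has been used to exclude rainbow functions with $f>1$. We show that it is false in every dimension $d\geq4$, already for $f=g=1$, and we find the bounds that replace it. The counterexamples are static AdS black holes of Einstein gravity with a Maxwell field and a charged scalar, with the couplings fixed in AdS units. They have spherical horizons and negative free energy, obey the dominant energy condition, and satisfy $C_P\geq C_V>0$ and $\kappa_T\geq\kappa_S>0$. For neutral static spherical black holes obeying the weak energy condition, the stable values of the isoperimetric ratio $\mathcal R$ are exactly $\frac{d-3}{2(d-2)}<f\mathcal R^{d-1}\leq1$. The lower end becomes $\frac12$ if the free energy is required to be negative. With electric charge, every value $0<f\mathcal R^{d-1}<1$ is attained by a stable black hole. Thermodynamic stability therefore excludes no rainbow function.
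\end{abstract}

\maketitle

\section{Introduction}

Near the Planck energy $E_P$, the geometry seen by a particle may depend on its energy $E$. Gravity's rainbow \cite{MS} describes this dependence by two functions $f(\varepsilon)$ and $g(\varepsilon)$ of $\varepsilon=E/E_P$, which rescale the temporal and spatial parts of the metric. The usual choices are
\begin{equation}
\begin{cases}
f=\dfrac{e^{\beta\varepsilon}-1}{\beta\varepsilon},\quad g=1, & \text{model (i)},\\[2mm]
f=1,\quad g=\sqrt{1-\eta\varepsilon^{m}}, & \text{model (ii)},\\[1mm]
f=g=(1-\lambda\varepsilon)^{-1}, & \text{model (iii)}.
\end{cases}
\label{models}
\end{equation}

Black hole thermodynamics offers a possible test of these models. In the extended phase space the cosmological constant is a pressure, $P=-\Lambda/8\pi$, and the mass defines a volume $V=\partial M/\partial P$ \cite{KRT}. The inverse (or reverse) isoperimetric inequality \cite{CGKP} is the statement $\mathcal R\geq1$, where
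\begin{equation}
\mathcal R=\left(\frac{(d-1)V}{\omega}\right)^{\frac1{d-1}}\left(\frac{\omega}{A}\right)^{\frac1{d-2}}.
\end{equation}
Here $A$ is the horizon area and $\omega$ is the area of the unit $(d-2)$-sphere. Black holes with $\mathcal R<1$ are called super-entropic \cite{HKM}.

Johnson \cite{Johnson} and Cong and Mann \cite{CM} conjectured that such black holes are thermodynamically unstable. Examples with both heat capacities positive were later reported \cite{Mu}. However, Mann, Pourhassan and Dehghani \cite{MPD} pointed out that the compressibilities $\kappa_T$ and $\kappa_S$ must also be tested, and concluded that no counterexample was known. They restated the conjecture as follows: the conditions
\begin{equation}
C_P\geq C_V\geq0,\qquad \kappa_T\geq\kappa_S\geq0
\label{chains}
\end{equation}
are never satisfied when $\mathcal R<1$. Very recently, Goldstein, Jejjala and Nampuri \cite{GJN} found rotating black holes of seven-dimensional gauged supergravity with compact horizons and arbitrarily small $\mathcal R$. Their explicit super-entropic example has $\kappa_S<0$, in agreement with the conjecture.

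Eslam Panah, Heidari, Soleimani and Kaveh \cite{EHSK} applied these ideas to gravity's rainbow. For the vacuum AdS black hole they obtained $\mathcal R^{d-1}=1/f$. From the instability conjecture they inferred $f\leq1$, which excludes model (iii) with $\lambda>0$. They also excluded model (i) by a condition on $g$.

Our goal is to determine which values of $\mathcal R$ are compatible with stability when matter is present. For every $d\geq4$ we obtain three results.
\begin{enumerate}
\item The instability conjecture is false in Einstein gravity with a Maxwell field and a charged scalar (Sec.~\ref{counter}).
\item It becomes true for neutral black holes if the threshold $1$ is replaced by a smaller constant. We find the optimal constant for both local and global stability [Eqs.~(\ref{local}), (\ref{global}) and Sec.~\ref{sharp}].
\item For charged black holes there is no positive threshold. Stability instead bounds $\mathcal R$ in terms of the temperature, and this bound is also optimal [Eq.~(\ref{region})].
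\end{enumerate}

We write $k=d-2$ and $\Lambda=-k(k+1)/2l^2$, and set Newton's constant to one. The bounds do not depend on a particular action. The examples are solutions of
\begin{equation}
\mathcal I=\frac1{16\pi}\int d^dx\sqrt{-\det g_{\mu\nu}}\left[R-2\Lambda-k|D\phi|^2-\frac{F_{\mu\nu}F^{\mu\nu}}{Y}-\frac{kc}{l^2}Z\,(l^4\mathcal F)^{\nu/4}\right],
\label{action}
\end{equation}
where
\begin{equation}
D_\mu=\nabla_\mu-\frac{i\zeta}{l}\sqrt{\frac{2(k-1)}{k}}A_\mu,\qquad
Z=e^{-\alpha_1|\phi|^2+\alpha_3|\phi|^4},\qquad
Y=e^{-\alpha_2|\phi|^2+\alpha_3|\phi|^4}.
\end{equation}
The constants $\zeta$, $\alpha_i$, $c\geq0$ and $\nu>k+1$ are dimensionless. The last term is a power-Yang--Mills term \cite{MH} for the group $SO(k+1)$, with $k(k-1)\mathcal F=\sum_{A<B}\mathcal F^{AB}_{\mu\nu}\mathcal F^{AB\mu\nu}$. It is absent from the first result and serves only to show that the bounds are optimal. For $d=\nu=4$ it is the ordinary Yang--Mills term.

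Scalar hair can form in this theory by the known mechanisms of charged condensation \cite{Gubser,Basu} and scalarization \cite{HRSF}. Scalarization alone was found numerically to give $\mathcal R\geq1$ \cite{GWWY}. Our first counterexample uses the two mechanisms together.

The only length in Eq.~(\ref{action}) is $l$, and $P$ is varied at fixed dimensionless couplings. This is the convention used for gauged supergravity in Refs.~\cite{CGKP,GJN}. We will see that if the dimensionful matter couplings are frozen instead, no solution of the form studied here is super-entropic, so that the conjecture says nothing about them.

\section{Thermodynamic stability conditions}

The static energy-dependent metric is
\begin{equation}
ds^2=-\frac{\psi e^{-2\delta}}{f^2}dt^2+\frac1{g^2}\left(\frac{dr^2}{\psi}+r^2d\Omega_k^2\right),\qquad\delta(\infty)=0,
\label{metric}
\end{equation}
with its horizon at $r=r_+$. As in Ref.~\cite{EHSK}, $\varepsilon$ is held fixed, so $f$ and $g$ are positive constants. They disappear from the metric in the coordinates $t/f$ and $r/g$. The quantities $M$, $T$, $V$, the potentials and the free energy are $1/f$ times their values in these coordinates. The entropy, the charges and $P$ are unchanged.

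The area radius of the horizon is $r_h=r_+/g$, so that $S=\omega r_h^k/4$. For rotating black holes we use this formula to define $r_h$. We introduce
\begin{equation}
V_h=\frac{\omega r_h^{k+1}}{k+1},\qquad a=\frac{l^2}{r_h^2},\qquad
v=\frac{fV}{V_h}=f\mathcal R^{d-1},\qquad \tau=\frac{4\pi l^2fT}{r_h}.
\label{defs}
\end{equation}
These quantities are unaffected by the rescaling, and so are all the signs that decide stability. We may therefore put $f=g=1$ until Sec.~\ref{rainbow}. Then $kTS=PV_h\tau$.

\subsection{Extended phase space}

Consider any twice differentiable family of black holes obeying
\begin{equation}
dM=TdS+\Omega\,dJ+\Phi\,dQ+VdP,
\label{first}
\end{equation}
where $J$ and $Q$ may have several components. If the field equations contain no length other than $l$, dimensional analysis gives
\begin{equation}
M(\sigma^kS,\sigma^kJ,\sigma^{k-1}Q,P)=\sigma^{k-1}M(S,J,Q,\sigma^2P).
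\label{scale}
\end{equation}
All our general statements refer to families satisfying Eqs.~(\ref{first}) and (\ref{scale}). We call a family neutral if it has no continuous charge $Q$.

The first derivative of Eq.~(\ref{scale}) at $\sigma=1$ is the Smarr relation \cite{KRT},
\begin{equation}
k(TS+\Omega J)+(k-1)\Phi Q=(k-1)M+2PV.
\label{smarr}
\end{equation}
Let $H$ be the Hessian of $M$ in $(S,J,Q)$ at fixed $P$, and let $\xi=(kS,kJ,(k-1)Q)$. With subscripts denoting partial derivatives, the second derivative of Eq.~(\ref{scale}) is
\[
H(\xi,\xi)+k(k-1)(TS+\Omega J)+(k-1)(k-2)\Phi Q=(k-1)(k-2)M+(4k-2)PV+4P^2M_{PP}.
\]
Subtracting $k-2$ times Eq.~(\ref{smarr}), we find
\begin{equation}
H(\xi,\xi)-4P^2M_{PP}=\mathcal D,\qquad \mathcal D\equiv2(k+1)PV-k(TS+\Omega J).
\label{second}
\end{equation}

\subsection{Local stability}

A stable enthalpy is convex in the extensive variables and concave in the pressure. We call a black hole \emph{stable} if $H\geq0$ and $M_{PP}\leq0$, and \emph{strictly stable} if $H>0$ and $M_{PP}<0$. At fixed $J$ and $Q$,
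\begin{equation}
\frac T{C_P}=M_{SS},\quad \frac T{C_V}=M_{SS}-\frac{M_{SP}^2}{M_{PP}},\quad
V\kappa_S=-M_{PP},\quad V\kappa_T=-M_{PP}+\frac{M_{SP}^2}{M_{SS}}.
\end{equation}
Hence, for $T,V>0$, the inequalities $M_{SS}>0>M_{PP}$ imply
\begin{equation}
C_P\geq C_V>0,\qquad\kappa_T\geq\kappa_S>0.
\label{strict}
\end{equation}
Strict stability implies Eq.~(\ref{strict}), and it also includes stability under exchange of charge.

Equation (\ref{second}) shows that every stable black hole has $\mathcal D\geq0$, that is,
\begin{equation}
2(d-1)PV\geq(d-2)(TS+\Omega J).
\label{general}
\end{equation}
For static black holes this reads $\tau\leq2(d-1)v$, with strict inequality if the stability is strict.

For neutral black holes Eq.~(\ref{smarr}) gives
\begin{equation}
\mathcal D=2kPV-(k-1)M.
\label{Dneutral}
\end{equation}
Suppose that the metric has the form (\ref{metric}) and that the matter obeys the weak energy condition. In terms of the density $\rho$ and the radial pressure $p_r$, Einstein's equations give
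\begin{equation}
\frac d{dr}\left[r^{k-1}\left(1+\frac{r^2}{l^2}-\psi\right)\right]=\frac{16\pi}kr^k\rho\geq0,\qquad
\frac{d\delta}{dr}=-\frac{8\pi r(\rho+p_r)}{k\psi}\leq0.
\end{equation}
We take the standard asymptotics, in which $M$ is $k\omega/16\pi$ times the limit of the square bracket. The temperature is $e^{-\delta}(d\psi/dr)/4\pi$ at the horizon. We obtain the familiar bounds (see Ref.~\cite{Visser} for the second)
\begin{equation}
M\geq PV_h(1+a),\qquad\tau\leq k+1+(k-1)a.
\label{penrose}
\end{equation}
The Smarr relation reads $2v=\tau-(k-1)M/PV_h$, so $v\leq1$. On the other hand, $\mathcal D\geq0$ and $M>PV_h$ give $2kv>k-1$. Every stable black hole in this class therefore satisfies
\begin{equation}
\frac{d-3}{2(d-2)}<v\leq1.
\label{local}
\end{equation}

\subsection{Global stability}

As in Refs.~\cite{HP,EHSK}, we call a black hole globally stable if $G=M-TS-\Omega J-\Phi Q$ is negative. Equation (\ref{smarr}) gives
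\begin{equation}
(k-1)G=TS+\Omega J-2PV.
\label{G}
\end{equation}
A static black hole thus has $G<0$ exactly when $\tau<2(d-2)v$. In the neutral case we also have $kG=M-2PV$. Together with Eq.~(\ref{penrose}), the condition $G<0$ then implies
\begin{equation}
\frac12<v\leq1.
\label{global}
\end{equation}
The lower bounds in Eqs.~(\ref{local}) and (\ref{global}) use the geometry only through $M>PV_h$. They hold equally for rotating neutral black holes that obey this weak form of the Penrose inequality.

\section{Black holes with scalar hair}

We now construct the solutions that will be needed. We use only two cases of Eq.~(\ref{action}): either $\nu=2k$, or $Q=\zeta=0$.

\subsection{Field equations and first law}

We take the metric (\ref{metric}), a real scalar $\phi(r)$, and a potential $A_t(r)$ that vanishes at the horizon. When $c>0$, the Yang--Mills field is the Wu--Yang monopole, namely the Levi-Civita connection of the unit sphere embedded in $SO(k+1)$. Its curvature has only angular components and is covariantly constant on the sphere. It therefore solves the Yang--Mills equation for all radial profiles. It has $\mathcal F=r^{-4}$ and contains no continuous parameter.

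The scalar and Maxwell fields obey the dominant energy condition because $Y>0$. The monopole contributes $\rho=-p_r\geq0$ and a tangential pressure $(\nu/k-1)\rho$. Thus the weak energy condition always holds, and the dominant one holds for $\nu=2k$.

Let $x=r/r_h$, let a prime denote $d/dx$, and put $j=\nu-k-1>0$. We define constants $y,z$ and functions $n,u$ by
\begin{equation}
y=\frac cj\,a^{\nu/2},\qquad z=\frac{32\pi^2l^2Q^2}{k(k-1)\omega^2r_h^{2k}},\qquad
n=ax^{k-1}\psi e^{-\delta},\qquad A_t=\frac{r_h}l\sqrt{\frac k{2(k-1)}}\,u.
\label{param}
\end{equation}
Our unknowns are $w=(\phi',\Pi)$, where $\Pi$ is the rescaled scalar momentum and $\phi(\infty)=0$. The $tt$ and $rr$ Einstein equations and Gauss's law integrate to
\begin{align}
\delta&=\int_x^\infty\bar x(\phi'^2+\Pi^2)\,d\bar x,&
q&=\sqrt z-\zeta\int_x^\infty\bar x^k\phi\Pi\,d\bar x,\nonumber\\
n&=\int_1^xe^{-\delta}\Sigma\,d\bar x,&
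u&=(k-1)\int_1^xe^{-\delta}Yq\,\bar x^{-k}d\bar x,
\label{constraints}
\end{align}
where $q$ is the rescaled enclosed charge and
\begin{equation}
\Sigma=(k+1)x^k+(k-1)ax^{k-2}-jx^{-j-1}(yZ+q^2Y).
\end{equation}
The scalar equation, integrated from the horizon, and the definition of $\Pi$ are
\begin{equation}
E_1\equiv xn\phi'+\int_1^x\left(\tfrac12e^{-\delta}\Sigma_\phi+\zeta\bar x^ku\Pi\right)d\bar x=0,\qquad
E_2\equiv xn\Pi-\zeta x^ku\phi=0.
\label{eom}
\end{equation}
Here $\Sigma_\phi$ is taken at fixed $q$. The angular Einstein equations follow from the Bianchi identity.

We work in the Banach space $X$ of continuous pairs $w$ on $[1,\infty)$ with finite norm $\sup x^{k+2}(|\phi'|+|\Pi|)$. This imposes the normalizable falloff $\phi=O(x^{-k-1})$ and gives $\delta=O(x^{-2k-2})$. The temperature and the mass are then given by
\begin{equation}
\tau=n'(1),\qquad M=PV_h\mu,\qquad
\mu[w]=1+a+\int_1^\infty\left[(k+1)x^k+(k-1)ax^{k-2}-e^{-\delta}\Sigma\right]dx.
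\label{mu}
\end{equation}

Denote a variation by a dot. Since $e^{-\delta}\Sigma=n'$ and $e^{-\delta}\Sigma_q=-2u'$, integration by parts gives
\begin{equation}
\dot\mu=\int_1^\infty\left(n'\dot\delta+2u'\dot q-e^{-\delta}\Sigma_\phi\dot\phi\right)dx
=2\int_1^\infty\left(E_1\dot\phi'+E_2\dot\Pi\right)dx.
\label{var}
\end{equation}
The solutions are therefore the stationary points of the mass at fixed $S$, $Q$ and $P$, as in Ref.~\cite{variational}.

Along a differentiable family of solutions we may consequently differentiate $M$ at fixed $w$. First, $\partial\mu/\partial\sqrt z=2u(\infty)$ gives $M_Q=A_t(\infty)=\Phi$. Next, write $M$ as an integral over $r$. The integrand at $r$ involves only $Q$, $l$ and the values of $\phi$ and $\Pi/r_h$ at radii $\geq r$. Moving the endpoint $r_h$ outwards with these functions of $r$ fixed changes $M$ by $PV_h\tau\,dr_h/r_h=TdS$. This operation replaces $w(x)$ by $\sigma w(\sigma x)$. The change is $O(\sigma-1)$ in $X$, because Eq.~(\ref{eom}) gives $w'=O(x^{-k-3})$, so by stationarity it does not contribute at first order. Hence $M_S=T$, and Eq.~(\ref{first}) holds.

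If the dimensionful matter couplings were frozen while $\Lambda$ varied, Eq.~(\ref{mu}) would give $v=1+(k+1)\int_1^\infty x^k(1-e^{-\delta})dx\geq1$ (compare Ref.~\cite{FL}). This justifies the remark at the end of the Introduction.

\subsection{Onset of hair}

The solution without scalar hair, $w=0$, has
\begin{gather}
n_0=x^{k+1}-1+a(x^{k-1}-1)-(y+z)(1-x^{-j}),\qquad u_0=\sqrt z\,(1-x^{1-k}),\nonumber\\
M_0=PV_h(1+a+y+z),\qquad\tau=k+1+(k-1)a-j(y+z).
\label{bald}
\end{gather}
At fixed $S$ and $Q$ we have $a,z\propto P^{-1}$ and $y\propto P^{-\nu/2}$. Therefore
\begin{equation}
v=1-\left(\frac\nu2-1\right)y,\qquad P\,(M_0)_{PP}=\frac\nu2\left(\frac\nu2-1\right)yV_h.
\label{baldv}
\end{equation}
In the charged case $(M_0)_Q\propto QS^{(1-k)/k}$, so the Hessian $H_0$ of $M_0$ in $(S,Q)$ satisfies
\begin{equation}
H_0(\xi,\partial_Q)=0,\qquad H_0(\partial_Q,\partial_Q)>0.
\label{orth}
\end{equation}

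We assume $\tau>0$. Since $x^{2-k}n_0'$ is increasing, $n_0'$ is positive, and $n_0/(x^{k+1}-1)$ lies between two positive constants. The quadratic part of $\mu$ is
\begin{equation}
\mu_2[w]=\mathcal Q[\phi]+\int_1^\infty xn_0\left(\Pi-\frac{\zeta x^{k-1}u_0\phi}{n_0}\right)^2dx,\qquad
\mathcal Q[\phi]=\int_1^\infty(xn_0\phi'^2-U\phi^2)\,dx,
\label{quad}
\end{equation}
where
\begin{equation}
U=bx^{-j-1}+\frac{\zeta^2x^{2k-1}u_0^2}{n_0},\qquad b=j(\alpha_1y+\alpha_2z).
\end{equation}
We always take $b>0$, and we define
\begin{equation}
\Gamma=\sup_{\phi(\infty)=0}\frac{\int_1^\infty U\phi^2dx}{\int_1^\infty xn_0\phi'^2dx}.
\label{Gamma}
\end{equation}

This supremum is attained. Indeed, if the denominator is at most one, the Cauchy--Schwarz inequality gives $\phi(x)^2\leq\int_x^\infty d\bar x/(\bar xn_0)$. This bound is logarithmic at $x=1$ and $O(x^{-k-1})$ at infinity, while $U=O(x^{k-2})$. By dominated convergence, the numerator is weakly continuous on the unit ball.

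We call the black hole \emph{critical} if $\Gamma=1$. A maximizer $\phi_*$ then obeys
\begin{equation}
xn_0\phi_*'=-\int_1^xU\phi_*\,d\bar x.
\label{zero}
\end{equation}
Inserting the above bound shows that $\phi_*$, and then $\phi_*'$, are continuous at $x=1$. At infinity each substitution gains two powers of decay, up to a logarithm, until $\phi_*'=O(x^{-k-2})$. Hence $w_*=(\phi_*',\zeta x^{k-1}u_0\phi_*/n_0)$ belongs to $X$. Equation (\ref{zero}) is of Volterra type, so its regular solutions are fixed by $\phi_*(1)$ and form a one-dimensional space.

\subsection{The hairy branch}

We use the standard reduction at a simple eigenvalue \cite{CR}. Fix a critical black hole, denote its function $n_0$ by $n_*$, and set
\begin{equation}
\mathcal G(w)=\frac{(E_1,E_2)}{xn_*},\qquad\langle w,\tilde w\rangle=\int_1^\infty xn_*(\phi'\tilde\phi'+\Pi\tilde\Pi)\,dx.
\end{equation}
By Eq.~(\ref{var}), $\dot\mu=2\langle\mathcal G,\dot w\rangle$.

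The map $\mathcal G:X\to X$ is odd, and it is analytic in $w$ and in the parameters. To see this, note that $n/(x^{k+1}-1)$ is a weighted average over $[1,x]$ of the bounded function $e^{-\delta}\Sigma/[(k+1)x^k]$. The integrands in $u$ and $E_1$ are $O(\bar x^{-2})$, so these integrals are $1-1/x$ times weighted averages of bounded functions. The zero of $n_*$ at $x=1$ therefore cancels, and $\mathcal G$ is built from bounded linear maps, products and exponentials. The functional $\mu$ is analytic for the same reason.

At the critical point the linearization is
\[
\mathcal G'(0)w=w+\frac1{xn_*}\left(\int_1^x(b\bar x^{-j-1}\phi+\zeta\bar x^ku_0\Pi)\,d\bar x,\ -\zeta x^ku_0\phi\right).
\]
The terms containing the undifferentiated $\phi$ are compact, because $w\mapsto x^k\phi$ is compact into the bounded continuous functions by the Arzel\`a--Ascoli theorem. The rest is triangular and invertible. Thus $\mathcal G'(0)$ is Fredholm of index zero. It is symmetric with respect to $\langle\,,\rangle$, and its kernel is spanned by $w_*$. It is therefore invertible on $X_\perp=\{w:\langle w,w_*\rangle=0\}$.

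Write $w=sw_*+\chi$ with $\chi\in X_\perp$. For small $s$ and nearby parameters, the implicit function theorem solves the $X_\perp$ component of $\mathcal G=0$. The solution $\chi$ is analytic and odd in $s$, and it is $O(s^3)$ at the critical parameters. The remaining component of $\mathcal G=0$ says that
\begin{equation}
\mu[sw_*+\chi]=\mu[0]+\Theta s^2+Bs^4+O(s^6)
\label{landau}
\end{equation}
is stationary in $s$. Since $w_*$ is a null vector of $\mu_2$, at the critical parameters we have
\begin{equation}
\Theta=0,\qquad d\Theta=(d\mathcal Q)[\phi_*],\qquad B=B_0+\alpha_3j(y+z)\int_1^\infty x^{-j-1}\phi_*^4\,dx.
\label{coeffs}
\end{equation}
Here $d$ acts on the parameters at fixed $\phi_*$. Neither $B_0$ nor the linear problem depends on $\alpha_3$, so we can give $B$ any positive value.

For small $\Theta<0$ there is then a solution with $s^2=-\Theta/2B+O(\Theta^2)>0$. The ratio $n/n_*$ is uniformly close to one, so $x=1$ is a nondegenerate outermost horizon. The averages above preserve differentiability, so repeated use of Eq.~(\ref{eom}) shows that the solution is smooth up to the horizon. Its mass,
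\[
M=M_0-\frac{PV_h}{4B}\Theta^2+O(\Theta^3),
\]
extends analytically across $\Theta=0$.

We conclude that hairy black holes branch from every critical black hole. At the branch point they have the same $M$, $T$, $\Phi$ and $V$ as the solution (\ref{bald}). Their Hessian in $(S,Q,P)$ at that point is
\begin{equation}
\partial^2M=\partial^2M_0-\gamma\,d\Theta\otimes d\Theta,\qquad\gamma=\frac{PV_h}{2B},
\label{jump}
\end{equation}
and \emph{any value $\gamma>0$ is obtained by a choice of $\alpha_3$}.

\section{Inverse isoperimetric inequality condition}

\subsection{Stable super-entropic black holes}
\label{counter}

We first omit the Yang--Mills field, so that $y=0$ and $j=k-1$. Equation (\ref{bald}) is then the Reissner--Nordstr\"om--AdS black hole, with $\mathcal R=1$. If hair forms when the pressure is \emph{raised} at fixed $S$ and $Q$, Eq.~(\ref{jump}) shows that the volume drops below $V_h$. We now prove that this can happen.

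Consider the line $z=a$, which is preserved when $P$ changes at fixed $S$ and $Q$. On this line $\tau=k+1$. Put
\begin{equation}
\Delta=k+1,\qquad L=x^{k+1}-1,\qquad p=1-x^{-j},\qquad W=\frac{ax^{2k-1}p^2}{n_0}.
\end{equation}
Then $n_0=L+ax^jp^2$ and $0\leq W\leq x^k$. We start from the reference couplings $\alpha_2=j/8$ and $\zeta=\Delta$, for which
\begin{equation}
U=\frac{j^2}8ax^{-k}+\Delta^2W.
\end{equation}
We need two estimates for the function $\Gamma(a)$ of Eq.~(\ref{Gamma}).

For the lower estimate, let $\tilde n=n_0+1$ and use the trial function $\phi=\exp(-\Delta\int_1^x\bar x^k\tilde n^{-1}d\bar x)$. It decays as $x^{-\Delta}$ and satisfies $\phi\geq x^{-\Delta}$. Direct differentiation gives
\[
x\tilde n\phi'=-\Delta x^{k+1}\phi,\qquad(x\tilde n\phi')'=-\Delta^2\frac{n_0}{\tilde n}W\phi.
\]
Integrating by parts, we get $\int_1^\infty[x\tilde n\phi'^2-\Delta^2(n_0/\tilde n)W\phi^2]dx=\Delta$. Since $n_0<\tilde n$, it follows that
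\[
\mathcal Q[\phi]\leq\Delta-\frac{j^2a}8\int_1^\infty x^{-k-2\Delta}dx=\Delta-\frac{j^2a}{8(3k+1)}.
\]
Therefore
\begin{equation}
\Gamma(a)>1\qquad\text{for}\qquad a>\frac{8(k+1)(3k+1)}{(k-1)^2}.
\label{lower}
\end{equation}

For the upper estimate, let $h=\Delta L+\frac12jap$, which vanishes at $x=1$. Expanding $\int_1^\infty xn_0(\phi'+h\phi/xn_0)^2dx\geq0$ gives
\begin{equation}
\int_1^\infty xn_0\phi'^2dx\geq\int_1^\infty\left(h'-\frac{h^2}{xn_0}\right)\phi^2dx
\label{riccati}
\end{equation}
for regular $\phi$ with normalizable falloff. By the argument following Eq.~(\ref{zero}), this class contains the maximizer of Eq.~(\ref{Gamma}). We have $h'=\Delta^2x^k+\frac12j^2ax^{-k}$. The three terms of $h^2/xn_0$ obey
\[
\frac{\Delta^2L^2}{xn_0}\leq\Delta^2(x^k-W),\qquad
\frac{\Delta jaLp}{xn_0}\leq\Delta^2x^{-j}W,\qquad
\frac{j^2a^2p^2}{4xn_0}\leq\frac{j^2}4ax^{-k}.
\]
These follow, respectively, from $L\leq x^{k+1}$, from Bernoulli's inequality $jL\leq\Delta x^{k+1}p$, and from $n_0\geq ax^jp^2$. For any $0<\theta<1$ we obtain
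\[
h'-\frac{h^2}{xn_0}-\theta U\geq\Delta^2(1-\theta-x^{-j})W+\frac{j^2}8ax^{-k}.
\]
The first term on the right is negative only on the bounded interval $x^j<1/(1-\theta)$. There it is bounded independently of $a$, since $W\leq x^k$. For large $a$ the right side is thus nonnegative everywhere, and Eq.~(\ref{riccati}) gives $\Gamma(a)\leq1/\theta$. Hence
\begin{equation}
\limsup_{a\to\infty}\Gamma(a)\leq1.
\label{upper}
\end{equation}

The derivatives of $\ln n_0$ and $\ln U$ with respect to $\ln a$ lie in $[0,1]$, so $\ln\Gamma$ is a Lipschitz function of $\ln a$. By Eqs.~(\ref{lower}) and (\ref{upper}), there is a point $a_*$ at which $\Gamma$ is differentiable and $d\Gamma/da<0$. We now fix the couplings to be
\begin{equation}
\alpha_2=\frac{k-1}{8\Gamma(a_*)},\qquad\zeta^2=\frac{(k+1)^2}{\Gamma(a_*)}.
\end{equation}
This divides $U$ by $\Gamma(a_*)$ and makes the black hole with $z=a=a_*$ critical.

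The reference quotient (\ref{Gamma}), evaluated on the fixed function $\phi_*$, is at most $\Gamma(a)$ and equals it at $a_*$. The two therefore have the same derivative there. Equation (\ref{coeffs}) gives, along $z=a$,
\[
\frac{d\Theta}{da}=-\frac{d\ln\Gamma}{da}\int_1^\infty xn_0\phi_*'^2dx>0.
\]
Since $a\propto1/P$, we have $\Theta_P<0$. The hairy solutions thus exist just above the critical pressure $P_*$. By Eqs.~(\ref{baldv}) and (\ref{jump}), at fixed $S$ and $Q$ they have
\begin{equation}
V=V_h-\gamma\Theta_P^2(P-P_*)+O\big((P-P_*)^2\big)<V_h,\qquad M_{PP}=-\gamma\Theta_P^2+O(P-P_*)<0.
\end{equation}

It remains to check $H$ and $G$. At the branch point Eq.~(\ref{second}) gives $H_0(\xi,\xi)=(k+1)PV_h$, so $H_0>0$ by Eq.~(\ref{orth}). We choose $\alpha_3$ large, so that $\gamma$ is small and $H>0$ as well. Equation (\ref{G}) gives $G=-PV_h/k<0$. Both inequalities persist for $P$ slightly above $P_*$.

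\emph{Thus, for every $d\geq4$, Einstein gravity with a Maxwell field and a charged scalar admits an open family of black holes with $T>0$ and $0<\mathcal R<1$ that are strictly stable and have $G<0$.} They have smooth spherical horizons, obey the dominant energy condition, and satisfy Eq.~(\ref{strict}). This disproves the instability conjecture in each of the forms given in Refs.~\cite{Johnson,CM,MPD}.

\subsection{The stable range of the isoperimetric ratio}
\label{sharp}

The solutions just found have $\mathcal R$ close to one. To reach all the allowed values we take $c>0$ and $\zeta=0$. Then $\Gamma$ is proportional to $b$, so any solution (\ref{bald}) with $\tau>0$ is critical for exactly one $b>0$. For any $\alpha_2$ we can choose $\alpha_1$ to produce this $b$, and $\phi_*$ does not depend on $\alpha_2$. We have
\begin{equation}
\mathcal Q[\phi_*]=I_1+aI_2-(y+z)I_3-j(\alpha_1y+\alpha_2z)I_4,
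\end{equation}
with the positive integrals
\begin{align*}
I_1&=\int_1^\infty x(x^{k+1}-1)\phi_*'^2dx,&I_2&=\int_1^\infty x(x^{k-1}-1)\phi_*'^2dx,\\
I_3&=\int_1^\infty x(1-x^{-j})\phi_*'^2dx,&I_4&=\int_1^\infty x^{-j-1}\phi_*^2dx.
\end{align*}
At fixed $Q$ and $P$ we have $a\propto r_h^{-2}$ and $y,z\propto r_h^{-\nu}$. Using $\mathcal Q[\phi_*]=0$, we find
\begin{gather}
kS\Theta_S=\nu I_1+(\nu-2)aI_2>0,\qquad Q\Theta_Q=-2z(I_3+j\alpha_2I_4),\nonumber\\
2P\Theta_P=kS\Theta_S+(k-1)Q\Theta_Q.
\label{dTheta}
\end{gather}
The last equation expresses the scale invariance of $a$, $y$ and $z$.

Suppose that the solution (\ref{bald}) has $\mathcal D>0$. In the charged case we set $\alpha_2=-I_3/(jI_4)$, so that $\Theta_Q=0$. In both the neutral and the charged case we then have $\Theta_P>0$. Since $(M_0)_{PP}>0$, we can choose $\gamma>0$ in Eq.~(\ref{jump}) such that $-4P^2M_{PP}=\mathcal D/2$. Equation (\ref{second}) then gives $H(\xi,\xi)=\mathcal D/2>0$. In the charged case $H$ still satisfies Eq.~(\ref{orth}), because $\Theta_Q=0$. So $H>0$, and the nearby hairy solutions are strictly stable.

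We can also give a hairy solution exactly the values of $v$ and $\tau$ at the branch point. Since $\partial\Theta/\partial\alpha_1=-jyI_4\neq0$, we may use $(s^2,y,z)$ as coordinates in place of $(\alpha_1,y,z)$. At $s=0$ the map $(y,z)\mapsto(v,\tau)$ is invertible, by Eqs.~(\ref{bald}) and (\ref{baldv}). The implicit function theorem then allows us to take a small $s^2>0$ at fixed $(v,\tau)$. In the neutral case the same argument applies to $y\mapsto v$. All strict inequalities are preserved.

\emph{Neutral black holes.} Let $\frac{k-1}{2k}<v<1$, and take $z=0$ and $y=2(1-v)/(\nu-2)$. Then $\tau=(k-1)(1+a+y)+2v>0$, and
\begin{equation}
\mathcal D=PV_h\left[2kv-(k-1)(1+a+y)\right],\qquad kG=PV_h(1+a+y-2v).
\end{equation}
For small $a$ and large $\nu$ we have $\mathcal D>0$. If $v>\frac12$, we can arrange $G<0$ as well. The remaining value $v=1$ is attained by the vacuum solution with $a<1$, which has $M_{SS}>0$, $M_{PP}=0$ and $G<0$.

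\emph{Therefore Eqs.~(\ref{local}) and (\ref{global}) are exact ranges.} Every value in the first is attained by a stable neutral black hole, and every value in the second by one that also has $G<0$. The stability is strict for $v<1$. With $\nu=2k$, for which the dominant energy condition holds, the construction covers $\frac{d-2}{2d-3}<v<1$.

\emph{Charged black holes.} Take $\nu=2k$. Given $0<v<1$ and $\tau>0$, put
\[
y=\frac{1-v}{k-1},\qquad z=a+\frac{k+v-\tau}{k-1},
\]
with $a$ large enough that $z>0$. The solution (\ref{bald}) then has the prescribed $v$ and $\tau$, and $\mathcal D=PV_h[2(k+1)v-\tau]$. We combine the construction with Eq.~(\ref{general}). \emph{A strictly stable static black hole with given $0<v<1$ and $\tau>0$ exists, in some theory, if and only if}
\begin{equation}
\tau<2(d-1)v.
\label{region}
\end{equation}
It can be chosen to obey the dominant energy condition, and it has $G<0$ exactly when $\tau<2(d-2)v$. In particular, every $v\in(0,1)$ is compatible with both local and global stability.

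So far the couplings depend on the value of $v$. If stability is tested at fixed charge, as in Eq.~(\ref{chains}), a single theory gives arbitrarily small $\mathcal R$. Take $\nu=2k$, $a=z=1$ and $y=1/(k-1)$. Then $v=0$, $\tau=k$, and
\[
k^2S^2(M_0)_{SS}=PV_h\left[2+k(2k-1)\right]>0.
\]
Choose $\gamma=(M_0)_{SS}/2\Theta_S^2$, so that $M_{SS}>0$. By Eq.~(\ref{dTheta}), a large $\alpha_2$ makes $|\Theta_P|$ large without changing $\Theta_S$, and so gives $M_{PP}<0$. As above, there is a nearby hairy solution with $V=0$ exactly. We fix its couplings and lower $P$ at constant $S$ and $Q$. Since $V_P=M_{PP}<0$, the volume takes all small positive values. Hence this one theory contains black holes satisfying Eq.~(\ref{strict}) for every sufficiently small $\mathcal R>0$.

\subsection{Constraints on the rainbow functions}
\label{rainbow}

We now restore $f$ and $g$ through Eq.~(\ref{defs}). For neutral static spherical black holes with the weak energy condition, the exact ranges are
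\begin{equation}
\begin{cases}
\dfrac{d-3}{2(d-2)f(\varepsilon)}<\mathcal R^{d-1}\leq\dfrac1{f(\varepsilon)}, & \text{local stability},\\[4mm]
\dfrac1{2f(\varepsilon)}<\mathcal R^{d-1}\leq\dfrac1{f(\varepsilon)}, & \text{local and global stability}.
\end{cases}
\label{final}
\end{equation}
The value found in Ref.~\cite{EHSK} is the upper endpoint of both intervals. Neither interval is empty for any $f>0$, and neither depends on $g$.

The condition $g^2<-2\Lambda r_+^2/[(d-1)(d-2)]$ of Ref.~\cite{EHSK} is equivalent to $r_+>gl$. This is the Hawking--Page bound on the size of the horizon, and it can be met for every $g$, including the value $g=1$ of model (i). The condition $f\leq1$ rested on the instability conjecture and does not hold as a stability criterion. Indeed, for all positive $f$ and $g$, Sec.~\ref{sharp} provides strictly stable charged black holes with $G<0$ and any $0<\mathcal R<f^{-1/(d-1)}$. All three models in Eq.~(\ref{models}) therefore admit stable super-entropic black holes, wherever their rainbow functions are positive.

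\section{Conclusions}

We studied the relation between the isoperimetric ratio and thermodynamic stability for AdS black holes in $d\geq4$ dimensions, with the matter couplings fixed in AdS units. We showed that a charged scalar can condense on a stable Reissner--Nordstr\"om--AdS black hole when the pressure is raised. The resulting black holes are super-entropic and satisfy both the thermal and the mechanical stability conditions. They are counterexamples to the instability conjecture.

The second derivative of the scaling law supplied the correct statement, Eq.~(\ref{general}). For neutral static spherical black holes with the weak energy condition, it forces local instability when $f\mathcal R^{d-1}\leq\frac{d-3}{2(d-2)}$. A negative free energy requires $f\mathcal R^{d-1}>\frac12$. Neither constant can be improved. Charged black holes can be stable at every $f\mathcal R^{d-1}\in(0,1)$, subject only to the temperature bound (\ref{region}). It follows that stability does not select among the rainbow functions.

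Our results concern thermodynamic stability, with $G<0$ as the global criterion. We have not studied dynamical perturbations, compared these black holes with all other solutions of the theory, or embedded the action (\ref{action}) in supergravity. We have also not determined the optimal neutral thresholds under the dominant energy condition.

\begin{thebibliography}{99}
\bibitem{MS} J. Magueijo and L. Smolin, Class. Quantum Grav. \textbf{21}, 1725 (2004).
\bibitem{KRT} D. Kastor, S. Ray and J. Traschen, Class. Quantum Grav. \textbf{26}, 195011 (2009).
\bibitem{CGKP} M. Cveti\v c, G. W. Gibbons, D. Kubiz\v n\'ak and C. N. Pope, Phys. Rev. D \textbf{84}, 024037 (2011).
\bibitem{HKM} R. A. Hennigar, D. Kubiz\v n\'ak and R. B. Mann, Phys. Rev. Lett. \textbf{115}, 031101 (2015).
\bibitem{Johnson} C. V. Johnson, Mod. Phys. Lett. A \textbf{35}, 2050098 (2020).
\bibitem{CM} W. Cong and R. B. Mann, JHEP \textbf{11} (2019) 004.
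\bibitem{Mu} Y. Song and B. Mu, arXiv:2304.09760; Y. He and B. Mu, arXiv:2305.02196.
\bibitem{MPD} R. B. Mann, B. Pourhassan and A. Dehghani, arXiv:2609.14108.
\bibitem{GJN} K. Goldstein, V. Jejjala and S. Nampuri, arXiv:2612.00142.
\bibitem{EHSK} B. Eslam Panah, N. Heidari, M. Soleimani and M. Kaveh, arXiv:2505.13555.
\bibitem{MH} S. H. Mazharimousavi and M. Halilsoy, Phys. Lett. B \textbf{681}, 190 (2009).
\bibitem{Gubser} S. S. Gubser, Phys. Rev. D \textbf{78}, 065034 (2008).
\bibitem{Basu} P. Basu, J. Bhattacharya, S. Bhattacharyya, R. Loganayagam, S. Minwalla and V. Umesh, JHEP \textbf{10} (2010) 045.
\bibitem{HRSF} C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Phys. Rev. Lett. \textbf{121}, 101102 (2018).
\bibitem{GWWY} G. Guo, P. Wang, H. Wu and H. Yang, arXiv:2107.04467.
\bibitem{Visser} M. Visser, Phys. Rev. D \textbf{46}, 2445 (1992).
\bibitem{HP} S. W. Hawking and D. N. Page, Commun. Math. Phys. \textbf{87}, 577 (1983).
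\bibitem{variational} D. Sudarsky and R. M. Wald, Phys. Rev. D \textbf{46}, 1453 (1992); M. Heusler and N. Straumann, Class. Quantum Grav. \textbf{10}, 1299 (1993).
\bibitem{FL} X.-H. Feng and H. L\"u, arXiv:1701.05204.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).
\end{thebibliography}

\end{document}
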